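\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{assum}{Assumptions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\chiB}{\chi_{\mathrm{B}}}
\newcommand{\Erg}{\mathsf{Erg}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
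\renewcommand{\geq}{\geqslant}

\title{An Equitable Brooks Theorem for Borel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Conley extended the Hajnal--Szemer\'edi theorem to Borel graphs, and they conjectured that an aperiodic Borel graph of maximum degree $\Delta\geq 3$ has an equitable $\Delta$-coloring with respect to any invariant probability measure. We prove this in a form that needs neither invariance nor aperiodicity: if $G$ has no clique on $\Delta+1$ vertices, then a single measurable proper $\Delta$-coloring splits any finitely many given atomless measures into equal parts. We also show that, for $k\geq\Delta$, an aperiodic Borel graph has a Borel-equitable $k$-coloring as soon as it has a Borel proper $k$-coloring. Finally, we lower the coefficient in the stable Borel Hajnal--Szemer\'edi theorem from $7^{k+1}$ to $16k$, which is optimal up to an absolute constant.
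\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equitable colorings with $\Delta$ colors}

Graphs in this paper are simple and undirected. A \textbf{$k$-coloring} of a graph $G$ is a map from $V(G)$ to $[k]=\{1,\ldots,k\}$, and it is \textbf{proper} if no edge is monochromatic. When $G$ is finite, a proper coloring is \textbf{equitable} if its color classes are as equal in size as possible. Hajnal and Szemer\'edi \cite{HSz} showed that a finite graph of maximum degree $\Delta$ has an equitable $k$-coloring whenever $k\geq\Delta+1$; see \cite{KK,DeB} for short proofs. The corresponding strengthening of Brooks's theorem was conjectured by Chen, Lih, and Wu \cite{CLW}, and a proof has recently been given by Choi and Sieniawski \cite{CS}: for $\Delta\geq3$, the only connected exceptions with $k=\Delta$ are $K_{\Delta+1}$ and, for odd $\Delta$, $K_{\Delta,\Delta}$.

We are concerned with the infinite versions of these statements. A graph $G$ is \textbf{Borel} if $V(G)$ is a standard Borel space and adjacency is a Borel relation. We write $\chiB(G)\leq k$ if $G$ has a Borel proper $k$-coloring, and we call $G$ \textbf{aperiodic} if it has no finite components. Two Borel sets are \textbf{$G$-equidecomposable} if some Borel bijection between them keeps each vertex in its component. A measure is \textbf{$G$-invariant} if it agrees on equidecomposable sets.

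\begin{defn}[\cite{BC}]
For a probability measure $\mu$ on $V(G)$, a proper $k$-coloring is \textbf{$\mu$-equitable} if its classes are $\mu$-measurable and have measure $1/k$. A proper $k$-coloring is \textbf{Borel-equitable} if its classes are Borel and pairwise $G$-equidecomposable.
\end{defn}

\begin{theo}[Bernshteyn--Conley {\cite[Theorem 1.5]{BC}}]\label{theo:BC}
An aperiodic Borel graph of finite maximum degree $\Delta$ has a Borel-equitable $k$-coloring for every $k\geq\Delta+1$.
\end{theo}

With $\Delta$ colors, even a Borel proper coloring may fail to exist, as shown by Marks \cite{Marks}. On the other hand, Conley, Marks, and Tucker-Drob \cite{CMTD} proved that if $\Delta\geq3$ and $G$ has no clique on $\Delta+1$ vertices, then $G$ has a $\mu$-measurable proper $\Delta$-coloring for every probability measure $\mu$. This suggests the following.

\begin{conj}[Bernshteyn--Conley {\cite[Conjecture 1.12]{BC}}]\label{conj:BC}
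If $G$ is an aperiodic Borel graph of finite maximum degree $\Delta\geq3$, then $G$ has a $\mu$-equitable $\Delta$-coloring for each $G$-invariant probability measure $\mu$.
\end{conj}

Adapting work of Kostochka and Nakprasit \cite{KN}, Bernshteyn and Conley confirmed this when the $\mu$-average degree is at most $\Delta/5$ \cite[Theorem 1.11]{BC}. We know of no further cases in the literature. The finite theorem of \cite{CS} does not directly apply, since a coloring obtained from it by compactness need not be measurable, and we do not use it.

Our main result proves Conjecture~\ref{conj:BC} and removes two of its hypotheses. Note that an invariant probability measure on an aperiodic graph has no atoms.

\begin{theo}[Equitable measurable Brooks]\label{theo:main}
Let $G$ be a Borel graph of finite maximum degree $\Delta$. Suppose that $k\geq\max\{\Delta,3\}$ and that $G$ has no clique on $k+1$ vertices. Then for any atomless probability measures $\mu_1,\ldots,\mu_m$ on $V(G)$, there is a $k$-coloring of $G$ that is $\mu_i$-equitable for all $i$. If $\chiB(G)\leq k$, this coloring can be taken to be Borel.
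\end{theo}

The measures here need not be related to $G$ in any way. In this generality the statement appears to be new for $k\geq\Delta+1$ as well, and for edgeless graphs it is a form of Lyapunov's convexity theorem \cite{Lya}. Atoms clearly cannot be allowed. Neither can infinitely many measures, as one sees by restricting Lebesgue measure to all rational intervals.

We also extend Theorem~\ref{theo:BC} to $k=\Delta$, where the obvious obstruction is the only one.

\begin{theo}[Equitable Borel Brooks]\label{theo:Borel}
Let $G$ be an aperiodic Borel graph of finite maximum degree $\Delta$ and let $k\geq\Delta$. Then $G$ has a Borel-equitable $k$-coloring if and only if $\chiB(G)\leq k$.
\end{theo}

\subsection{Stability}

For measurable $k$-colorings $f$ and $g$, put
\[
\disc_\mu(f)=\max_{\alpha\in[k]}\bigl|\mu(f^{-1}(\alpha))-1/k\bigr|
\qquad\text{and}\qquad
\dist_\mu(f,g)=\mu(\{x: f(x)\neq g(x)\}).
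\]
The stable form of Theorem~\ref{theo:BC}, \cite[Theorem 1.6]{BC}, finds an equitable coloring within distance $7^{k+1}\disc_\mu(f)$ of any Borel proper coloring $f$. Bernshteyn and Conley asked whether the coefficient has to be exponential in $k$, and they raised the possibility of a linear bound. We show that linear growth is the truth.

\begin{theo}[Linear stability]\label{theo:stable}
Let $G$ be an aperiodic Borel graph of finite maximum degree $\Delta$, let $k\geq\Delta+1$, and let $f$ be a Borel proper $k$-coloring of $G$.
\begin{enumerate}[label=(\alph*)]
\item For each $G$-invariant probability measure $\mu$, some $\mu$-equitable $k$-coloring $g$ satisfies
\begin{equation}\label{eq:stable}
\dist_\mu(f,g)\leq 16k\cdot\max_{\alpha\in[k]}\bigl(\mu(f^{-1}(\alpha))-1/k\bigr)\leq 16k\cdot\disc_\mu(f).
\end{equation}
\item Some Borel-equitable $k$-coloring $g$ satisfies \eqref{eq:stable} for all ergodic $G$-invariant probability measures $\mu$ at once.
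\end{enumerate}
\end{theo}

\begin{prop}[Sharpness]\label{prop:sharp}
Let $k\geq3$. The coefficient $16k$ in Theorem~\ref{theo:stable} cannot be replaced by a number less than $\lfloor k/2\rfloor$. If $k=\Delta$ is allowed, then no coefficient depending only on $k$ works.
\end{prop}

We do not determine the correct nonlinear bound for $k=\Delta$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects background. Theorems~\ref{theo:main} and~\ref{theo:Borel} are proved in Section~\ref{sec:main}. Instead of balancing a given coloring, as in \cite{BC}, we start from a random greedy coloring that treats all colors alike, and so is equitable in expectation. We then remove the randomness without changing the expectation. This works exactly if each random choice affects finitely many vertices, which is the case for $k\geq\Delta+1$. For $k=\Delta$, it can fail only where $G$ looks locally like a regular Gallai tree, and there we absorb the resulting error by recoloring single vertices and pairs. Section~\ref{sec:stable} proves Theorem~\ref{theo:stable} and Proposition~\ref{prop:sharp}.

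Several ingredients come from earlier work. Coloring greedily toward infinity or toward a degree-choosable subgraph is the method of \cite{CMTD}. Random colorings were used to obtain nearly equitable colorings of finite graphs by Pemmaraju and Srinivasan \cite{PS}. Our derandomization combines the method of conditional expectations \cite{ES}, used in descriptive combinatorics in \cite{Ber}, with the purification argument of Dvoretzky, Wald, and Wolfowitz \cite{DWW}. Section~\ref{sec:stable} uses the solo neighbors of \cite{KK,BC} and the proof of Ekeland's variational principle \cite{Eke}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Graphs}
We write $d_G$ for the graph distance and $B(x,r)$ for the closed ball of radius $r$ about $x$. A set or function is \textbf{invariant} if it is, respectively, a union of components or constant on components. We fix a Borel linear order on $V(G)$ and use it for all choices from finite sets.

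The following facts are standard; see \cite[\S4]{KST}, \cite[Lemma 7.3]{KM}, and \cite[\S\S2, 4.B]{BC}. A locally finite Borel graph has a Borel proper coloring with countably many colors and a Borel maximal independent set. If the maximum degree $\Delta$ is finite, then every Borel proper partial coloring with at least $\Delta+1$ colors extends to a total one. Moreover, every Borel family of finite connected sets then has a Borel subfamily that is maximal subject to its members being pairwise disjoint and nonadjacent.

\subsubsection*{Measures}
A \textbf{vector measure} is a finite countably additive Borel measure with values in some $\R^n$. It is \textbf{atomless} if it vanishes on points. It \textbf{depends on a parameter in a Borel way} if its value on each Borel set does. We need Lyapunov's theorem with parameters, which follows from the Borsuk--Ulam proof of the Hobby--Rice theorem \cite{HR}.

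\begin{lemma}\label{lemma:split}
Let $\lambda$ be an atomless vector measure on a standard Borel space $X$. There is a Borel map $\vartheta\colon X\to[0,1]$ such that $\lambda(\vartheta^{-1}(I))=\mathrm{length}(I)\cdot\lambda(X)$ for all intervals $I\subseteq[0,1]$. If $\lambda$ depends on a parameter in a Borel way, then $\vartheta$ can be made jointly Borel.
\end{lemma}
\begin{proof}
Regard $X$ as a Borel subset of $[0,1]$, and let $\lambda$ take values in $\R^n$. For $z$ in the unit sphere of $\R^{n+1}$, cut $[0,1]$ into consecutive intervals of lengths $z_0^2,\ldots,z_n^2$, and let $H_z$ be the union of those with $z_i>0$. The map $z\mapsto\lambda(H_z)-\lambda(H_{-z})$ is odd and continuous, so it has a zero, and there $\lambda(H_z)=\lambda(X)/2$. The zero set is compact, so a zero can be selected as a Borel function of the parameter \cite[Theorem 28.8]{Kec}. Now halve $H_z$ and its complement, and so on. The successive halvings give the binary digits of $\vartheta$.
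\end{proof}

An invariant probability measure is \textbf{ergodic} if invariant Borel sets have measure $0$ or $1$. Let $\Erg(G)$ be the standard Borel space of such measures. If it is nonempty, the Farrell--Varadarajan theorem (see \cite[Theorem 2.4]{BC}) gives an invariant Borel map $x\mapsto\mu_x\in\Erg(G)$ such that each $\mu\in\Erg(G)$ is concentrated on $\{x:\mu_x=\mu\}$. We pass from measures to equidecompositions using the following result.

\begin{prop}[Bernshteyn--Conley {\cite[\S\S3.E--3.F]{BC}}]\label{prop:BC}
Let $G$ be a Borel graph of finite maximum degree. Suppose that a Borel proper $k$-coloring $f$ is $\mu$-equitable for all $\mu\in\Erg(G)$ (possibly vacuously). Then $G$ has a Borel-equitable $k$-coloring that equals $f$ almost everywhere for each $\mu\in\Erg(G)$.
\end{prop}

\subsubsection*{Gallai trees}
A \textbf{Gallai tree} is a connected graph whose blocks are all cliques or odd cycles. A connected graph of bounded degree is a Gallai tree exactly when its finite connected induced subgraphs are. Suppose that $G$ has maximum degree at most $k$. A finite set $S\subseteq V(G)$ is \textbf{reducible} if $G[S]$ is connected and either some vertex of $S$ has degree less than $k$ in $G$, or $G[S]$ is not a Gallai tree.

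\begin{theo}[Borodin \cite{Bor}; Erd\H{o}s--Rubin--Taylor \cite{ERT}]\label{theo:ERT}
If $S$ is reducible, then every proper partial $k$-coloring of $G$ whose domain avoids $S$ extends properly to $S$.
\end{theo}

An \textbf{escape function} on a graph is a map from its vertices to $\N$ such that every vertex has a neighbor with a larger value.

\begin{lemma}\label{lemma:escape}
Let $k\geq3$ and let $H$ be a $k$-regular Borel graph whose components are infinite Gallai trees.
\begin{enumerate}[label=(\alph*)]
\item For every probability measure on $V(H)$, some conull invariant Borel set carries a Borel escape function.
\item Some invariant Borel set that is conull for all $H$-invariant probability measures carries a Borel escape function.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The components of $H$ are neither finite nor two-ended. By \cite[proof of Theorem 4.2]{CMTD}, as stated in \cite[Theorem 4.7]{BC}, on a conull invariant Borel set there is a Borel map that sends each vertex to a neighbor and has no infinite backward orbit. By K\H{o}nig's lemma, each vertex has finitely many iterated preimages. Their number is an escape function.

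(b) We follow the growth argument of \cite[Theorem 2.6]{CGMT}. First we check that $|B(x,2j)|\geq2^j$. For a block $Q$ containing $x$, the \emph{branch} $(x,Q)$ is the component of $x$ after the edges of $Q$ are deleted. By induction, it is enough to find inside each branch $(x,Q)$ two disjoint branches rooted within distance $2$ of $x$. As $H$ has no clique on $k+1$ vertices, $x$ lies in a second block $Q'$. If $|Q'|\geq3$, use $(x_1,Q')$ and $(x_2,Q')$, where $x_1,x_2$ are neighbors of $x$ in $Q'$. If $Q'=\{x,x'\}$, take two neighbors $x_1,x_2\neq x$ of $x'$ and use $(x_i,Q_i)$, where $Q_i$ is the block of the edge $x'x_i$.

Let $N_j$ be a Borel maximal set of vertices at pairwise distances greater than $4j$, so that $N_0=V(H)$. Let $\varphi_j$ be a Borel map sending each vertex outside $N_{j+1}$ to a neighbor that is closer to $N_{j+1}$. Let $P_j$ be the union of the paths that start in $N_j$ and follow $\varphi_j$ up to $N_{j+1}$. Each such path has at most $4j+5$ vertices. Thus, for any invariant probability measure $\mu$, we have $\mu(N_j)\leq2^{-j}$ and $\mu(P_j)\leq(4j+5)2^{-j}$. By the Borel--Cantelli lemma, we may discard all components that contain a vertex lying in infinitely many $P_j$.

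For a remaining vertex $x$, let $j(x)$ be the largest $j$ with $x\in P_j$. Then $x\notin N_{j(x)+1}$, and $\varphi_{j(x)}(x)\in P_{j(x)}$. Hence the pair $\bigl(j(x),-d_H(x,N_{j(x)+1})\bigr)$ increases lexicographically when $x$ is replaced by $\varphi_{j(x)}(x)$. For each value of the first entry there are finitely many values of the second, so these pairs can be listed in increasing order by natural numbers.
\end{proof}

\section{Proof of the equitable Brooks theorems}\label{sec:main}

\subsection{Exact derandomization}\label{subsec:derand}

\begin{lemma}\label{lemma:derand}
Let $V$ and $X$ be standard Borel spaces and let $J$ be a finite nonempty set. Let $x\mapsto W(x)$ be a Borel assignment of finite subsets of $V$ to the points of $X$, such that each $y\in V$ lies in $W(x)$ for only finitely many $x$. For $\xi\colon V\to J$, let $\psi(x,\xi)\in[0,1]$ be a Borel function of $x$ and $\xi|_{W(x)}$, and let $\bar\psi(x)$ be its average over all maps $W(x)\to J$. Then for every atomless vector measure $\lambda$ on $X$, there is a Borel map $\xi\colon V\to J$ with
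\[
\int\psi(x,\xi)\dd\lambda(x)=\int\bar\psi(x)\dd\lambda(x).
\]
\end{lemma}
\begin{proof}
Join two points of $V$ if some $W(x)$ contains both. This graph is Borel and locally finite, so $V$ splits into Borel sets $V_0,V_1,\ldots$, each meeting every $W(x)$ at most once. We define $\xi$ on these sets in turn. Once it is defined on $V_0\cup\dots\cup V_{n-1}$, let $\psi_n(x)$ be the average of $\psi(x,\cdot)$ over the values that are still undecided. In particular, $\psi_0=\bar\psi$.

If $W(x)$ meets $V_n$, call the common point $y(x)$, and let $\psi_{n,j}(x)$ be the same average with $\xi(y(x))$ set to $j$. For such $x$, we have $\psi_n(x)=|J|^{-1}\sum_j\psi_{n,j}(x)$. Since $x\mapsto y(x)$ is finite-to-one, the formula
\[
\lambda_j(Z)=\int_{\{x\,:\,y(x)\in Z\}}\psi_{n,j}\dd\lambda
\]
defines atomless vector measures on $V_n$. Lemma~\ref{lemma:split}, applied to $(\lambda_j)_{j\in J}$, gives a Borel partition $V_n=\bigsqcup_jZ_j$ with $\lambda_j(Z_j)=\lambda_j(V_n)/|J|$. Set $\xi=j$ on $Z_j$. If $W(x)$ misses $V_n$, then $\psi_{n+1}(x)=\psi_n(x)$. Over the other points $x$, both functions have integral $|J|^{-1}\sum_j\lambda_j(V_n)$. Hence $\int\psi_{n+1}\dd\lambda=\int\psi_n\dd\lambda$.

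As $W(x)$ is finite, $\psi_n(x)=\psi(x,\xi)$ for all large $n$. The lemma follows by dominated convergence.
\end{proof}

Finitely many instances of Lemma~\ref{lemma:derand} with the same $V$ and $J$ have a common solution $\xi$. Indeed, we can take the disjoint union of the spaces $X$ and give each measure its own coordinates.

\subsection{A symmetric greedy coloring}\label{subsec:greedy}

\begin{assum}[for \S\S\ref{subsec:greedy}--\ref{subsec:absorb}]
Fix $k\geq3$ and a Borel graph $G$ on $V$ with maximum degree at most $k$ and no clique on $k+1$ vertices. Let $V_\infty$ be the union of the components that contain no reducible set. These components are $k$-regular Gallai trees, and hence infinite. We assume that $G[V_\infty]$ has a Borel escape function $\eta$.
\end{assum}

A vertex $v$ is \textbf{deep} if $B(v,4)$ is not reducible. A \textbf{preference} is a linear order on $[k]$.

\begin{lemma}\label{lemma:greedy}
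There are finite sets $W(x)\ni x$, each inside one component and depending on $x\in V$ in a Borel way, and a proper $k$-coloring $f_\xi$ for each assignment $\xi$ of preferences to the vertices, such that:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $f_\xi(x)$ is a Borel function of $x$ and $\xi|_{W(x)}$;
\item\label{G2} applying one permutation of $[k]$ to all preferences applies that permutation to $f_\xi$;
\item\label{G3} if $f$ properly colors the component of $x$ and every $y\in W(x)$ ranks $f(y)$ first, then $f_\xi(x)=f(x)$;
\item\label{G4} each vertex lies in $W(x)$ for only finitely many non-deep $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Borel maximal family of pairwise disjoint and nonadjacent reducible sets, and let $A$ be its union. Then $A$ meets every component outside $V_\infty$. By maximality, every non-deep vertex is within distance $5$ of $A$. Fix a Borel proper coloring $c\colon V\to\{0,\ldots,k\}$ and put
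\[
\rho(x)=\begin{cases}(k+1)\,d_G(x,A)+c(x)&\text{if }x\notin V_\infty;\\ (k+1)\,\eta(x)+c(x)&\text{if }x\in V_\infty.\end{cases}
\]
Adjacent vertices have different values of $\rho$. Let $E$ consist of $V_\infty$ together with all $x\notin V_\infty$ such that $d_G(x,A)\geq6$ and some infinite path with increasing values of $\rho$ starts at $x$. By K\H{o}nig's lemma, $E$ is Borel. Let $P=V\setminus(A\cup E)$.

The \emph{cells} are the members of our family and the singletons outside $A$. For each pair of adjacent cells, we specify which one \emph{precedes} the other:
\begin{itemize}
\item cells in $P$ precede cells in $A\cup E$, and cells in $A$ precede cells in $E$;
\item inside $P$, the vertex with the larger value of $\rho$ precedes;
\item inside $E$, the vertex with the smaller value of $\rho$ precedes.
\end{itemize}
Every vertex outside $A$ precedes the cell of some neighbor. For a vertex in $P$, any neighbor closer to $A$ will do. For a vertex in $E$, there is a neighbor in $E$ with a larger value of $\rho$.

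There is no infinite sequence of cells in which each is preceded by the next. Such a sequence would eventually stay in $E$ or in $P$. The first is impossible because $\rho\geq0$. In the second case we would have an infinite path with increasing $\rho$, whose vertices far from $A$ would belong to $E$.

Let $W(x)$ be the union of the cell of $x$ and all cells from which a chain of precedences leads to it. By K\H{o}nig's lemma, $W(x)$ is finite, so we can define $f_\xi$ by recursion on $|W(x)|$. Suppose that the cells preceding a cell $S$ are colored. Then the coloring extends properly to $S$: by Theorem~\ref{theo:ERT} if $S\subseteq A$, and because at most $k-1$ colors are forbidden otherwise. We choose the extension that is best for the least vertex of $S$ according to its preference, subject to this the best for the next vertex, and so on. This gives a proper coloring satisfying \ref{G1} and \ref{G2}, and \ref{G3} follows by induction on $|W(x)|$.

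Finally, suppose that $x$ is not deep and $y\in W(x)$. Then $x\notin E$. So the chain from $y$ to $x$ consists of a path in $P$ with decreasing $\rho$, possibly empty, followed by at most one cell in $A$. Only finitely many such chains start at $y$, which proves \ref{G4}.
\end{proof}

If $k$ exceeds the maximum degree, then no vertex is deep, and Lemmas~\ref{lemma:derand} and~\ref{lemma:greedy} already produce the desired coloring. The next subsection deals with deep vertices.

\subsection{Switches}\label{subsec:switch}

Let $v$ be deep and let $\Gamma=G[B(v,4)]$. Then $\Gamma$ is a Gallai tree, and all its vertices have degree $k$ in $G$. No block of $\Gamma$ contains $k$ edges at one vertex, as it would be a clique on $k+1$ vertices. If $v$ lies in a $k$-clique $K$, then $K$ is a block of $\Gamma$. Any other $k$-clique meeting $K$ would be a block too, and their common vertex would have degree at least $2(k-1)>k$. Thus $K$ is disjoint from all other $k$-cliques.

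A \textbf{switch} is a set of one of the following two kinds:
\begin{itemize}
\item a singleton $\{v\}$, where $v$ is deep and lies in no $k$-clique;
\item a two-element subset of a $k$-clique that contains a deep vertex.
\end{itemize}
Let $\Sw$ be the Borel set of all switches and let $D$ be their union. Then $D$ contains every deep vertex, and it is partitioned into singleton switches and $k$-cliques.

Let $f$ be a proper coloring and let $\alpha\neq\beta$ be colors. A switch $s$ has \textbf{type $(\alpha,\beta)$} if its least vertex has color $\alpha$ and its other vertex, if any, has color $\beta$. It is \textbf{$(\alpha,\beta)$-open} if, in addition, $f$ remains proper when $\alpha$ and $\beta$ are interchanged on $s$. We refer to this interchange as \textbf{flipping} $s$.

\begin{lemma}\label{lemma:open}
Every switch is $(\alpha,\beta)$-open in some proper $k$-coloring of its component.
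\end{lemma}
\begin{proof}
Let $v$ be the deep vertex in the definition of the switch, and let $\Gamma=G[B(v,4)]$. We work in the component of $v$.

\begin{claim}\label{claim:extend}
Let $T\subseteq B(v,2)$ be a connected set such that no vertex outside $T$ has two neighbors in $T$. Then every proper $k$-coloring of $G[T]$ extends to the whole component.
\end{claim}
\begin{proof}
Let $C$ be a component of $G-T$. If $C$ is infinite, then each finite connected subset of $C$ can be colored greedily, ending at a vertex that has a neighbor in the rest of $C$. So the coloring extends to $C$ by compactness. If $C$ is reducible, Theorem~\ref{theo:ERT} applies.

Otherwise $G[C]$ is a finite Gallai tree whose vertices have degree $k$ in $G$, and so degree at least $k-1\geq2$ in $G[C]$. Take a block $Q$ of $G[C]$ containing at most one cut-vertex of $G[C]$. Then $|Q|\geq3$. Each vertex of $Q$ that is not a cut-vertex has at most $k-1$ neighbors in $Q$, and hence exactly one in $T$. In particular, $Q\subseteq B(v,4)$. Join two such vertices $z,z'$ by a path through $T$. Together with $Q$, this path forms a $2$-connected subgraph of $\Gamma$ containing all $k$ edges at $z$, a contradiction.
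\end{proof}

Suppose that the switch is $\{v\}$, and let $T=B(v,1)$. A vertex outside $T$ with two neighbors in $T$ would lie on a $4$-cycle through $v$. The block of $\Gamma$ containing this cycle would be a clique, which is impossible. The neighbors of $v$ induce a disjoint union of cliques with at most $k-2$ vertices each. Give $v$ the color $\alpha$, color its neighbors without using $\alpha$ or $\beta$, and apply Claim~\ref{claim:extend}.

Now suppose that the switch is $\{x,y\}\subseteq K$, with $x<y$, where $K$ is a $k$-clique containing $v$. Let $x'$ and $y'$ be the unique neighbors of $x$ and $y$ outside $K$, and let $T=K\cup\{x',y'\}$. Since $K$ is a block of $\Gamma$, no path in $\Gamma$ leaves $K$ and returns to a different vertex of $K$. Hence $x'$ and $y'$ are distinct, each has only one neighbor in $T$, and no vertex outside $T$ has two neighbors in $T$. Color $K$ so that $x$ gets $\alpha$ and $y$ gets $\beta$, give $x'$ and $y'$ a third color, and apply Claim~\ref{claim:extend}.
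\end{proof}

\subsection{Absorbing the error}\label{subsec:absorb}

\begin{prop}\label{prop:core}
For any atomless probability measures $\mu_1,\ldots,\mu_m$ on $V$, some Borel proper $k$-coloring of $G$ is $\mu_i$-equitable for all $i$.
\end{prop}
\begin{proof}
Let $\bmu=(\mu_1,\ldots,\mu_m)$. Define an atomless vector measure $\sigma$ on $\Sw$ by
\[
\sigma(Z)=\int\Bigl(\bigl|\{s\in Z:\min s=x\}\bigr|-\bigl|\{s\in Z:|s|=2,\ \max s=x\}\bigr|\Bigr)\dd\bmu(x).
\]
Flipping a Borel family $Z$ of pairwise disjoint switches of type $(\alpha,\beta)$ subtracts $\sigma(Z)$ from the $\bmu$-measure of class $\alpha$ and adds it to that of class $\beta$. Let $L\subseteq\R^m$ be the linear span of the values of $\sigma$.

\begin{claim}\label{claim:L}
For every Borel proper coloring $f$ and color $\alpha$, we have $\bmu(D\cap f^{-1}(\alpha))-\bmu(D)/k\in L$.
\end{claim}
\begin{proof}
For $\beta\neq\alpha$, let $\Sw_{\alpha\beta}$ be the set of switches of type $(\alpha,\beta)$. Each $k$-clique in $D$ has exactly one vertex of each color. Therefore
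\[
\bmu(D\cap f^{-1}(\alpha))-\bmu(D\cap f^{-1}(\beta))=\sigma(\Sw_{\alpha\beta})-\sigma(\Sw_{\beta\alpha})\in L.
\]
Sum over $\beta$ and divide by $k$.
\end{proof}

Let $J$ be the set of pairs consisting of a preference and a bit. A map $\xi\colon V\to J$ determines a coloring $f_\xi$ by Lemma~\ref{lemma:greedy}, and also the set of vertices with bit $1$. A switch $s$ is \emph{$(\alpha,\beta)$-ready} if it is $(\alpha,\beta)$-open in $f_\xi$ and is a component of the subgraph induced by the vertices with bit $1$. Distinct ready switches are disjoint and nonadjacent, so any family of them can be flipped simultaneously.

Whether $s$ is ready depends only on the values of $\xi$ on the finite set $W(s)=\bigcup\{W(x):d_G(x,s)\leq1\}$. When these values are chosen uniformly and independently, let $\pi(s)$ be the probability that $s$ is $(\alpha,\beta)$-ready. It does not depend on $(\alpha,\beta)$, by \ref{G2}, and it is positive, by \ref{G3} and Lemma~\ref{lemma:open}. Put $\sigma'(Z)=\int_Z\pi\dd\sigma$.

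\smallskip
\emph{Step 1: Reserving switches.} Let $\Sw_r$ be the set of switches $s$ such that $W(s)\subseteq B(\min s,r)$. Fix a countable algebra $\mathcal A$ generating the Borel subsets of $\Sw$. The vectors $\sigma'(Z\cap\Sw_r)$, for $Z\in\mathcal A$ and $r\in\N$, span $L$. Indeed, they lie in $L$, and a linear functional that vanishes on all of them annihilates $\sigma'$, and hence also $\sigma$, because $\pi>0$. Finitely many of these vectors suffice, with one value of $r$. Refining the corresponding sets to disjoint ones, we obtain disjoint $Z_1,\ldots,Z_\ell\in\mathcal A$ such that the vectors $\sigma'(Z_j\cap\Sw_r)$ form a basis of $L$. (If $L=\{0\}$, then $\ell=0$.)

By Lemma~\ref{lemma:split}, we can partition $Z_j\cap\Sw_r$ into Borel sets $Z_j^{\alpha\beta}$, one for each ordered pair of distinct colors, all with the same $\sigma'$-measure $z_j$. Then $z_1,\ldots,z_\ell$ is also a basis of $L$.

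\smallskip
\emph{Step 2: Derandomizing.} Let $D_n=\{x\in D:W(x)\subseteq B(x,n)\}$. These sets increase to $D$. Fix $n$ so large that every vector $e\in L$ with $|e_i|\leq\mu_i(D\setminus D_n)$ for all $i$ has coordinates in $[-1,1]$ with respect to $z_1,\ldots,z_\ell$. We claim that some Borel $\xi\colon V\to J$ satisfies, for all $\alpha\neq\beta$ and all $j$,
\begin{equation}\label{eq:exact}
\bmu\bigl(f_\xi^{-1}(\alpha)\setminus D\bigr)=\frac{\bmu(V\setminus D)}{k},\qquad
\bmu\bigl(f_\xi^{-1}(\alpha)\cap D_n\bigr)=\frac{\bmu(D_n)}{k},\qquad
\sigma(R_j^{\alpha\beta})=z_j,
\end{equation}
where $R_j^{\alpha\beta}$ is the set of $(\alpha,\beta)$-ready switches in $Z_j^{\alpha\beta}$.

These are finitely many instances of Lemma~\ref{lemma:derand}. In the first two, $X$ is $V\setminus D$ or $D_n$, and $\psi$ is the indicator of $f_\xi(x)=\alpha$, which has average $1/k$ by \ref{G2}. In the third, $X=\Sw_r$, the measure is the restriction of $\sigma$ to $Z_j^{\alpha\beta}$, and $\psi$ is the indicator of readiness, which has average $\pi$. Each vertex lies in finitely many of the relevant sets $W(\cdot)$. This holds by \ref{G4} for $V\setminus D$, and because the radii are bounded for $D_n$ and $\Sw_r$.

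\smallskip
\emph{Step 3: Flipping.} Consider the error $e^\alpha=\bmu(f_\xi^{-1}(\alpha))-\bmu(V)/k$. The first equation in \eqref{eq:exact} and Claim~\ref{claim:L} give $e^\alpha\in L$. The first two equations give $|e^\alpha_i|\leq\mu_i(D\setminus D_n)$. Thus $e^\alpha=\sum_jt_{\alpha j}z_j$ with $|t_{\alpha j}|\leq1$.

For each $\alpha<k$ and each $j$, use Lemma~\ref{lemma:split} to pick a Borel set of $\sigma$-measure $|t_{\alpha j}|z_j$. We take it inside $R_j^{\alpha k}$ if $t_{\alpha j}\geq0$, and inside $R_j^{k\alpha}$ otherwise. These sets are disjoint and consist of ready switches, so flipping all of them yields a Borel proper coloring. For $\alpha<k$, the measure of class $\alpha$ changes by $-e^\alpha$ and becomes $\bmu(V)/k$. The same is then true of class $k$.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{theo:main} and~\ref{theo:Borel}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
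Apply Lemma~\ref{lemma:escape}(a) to $G[V_\infty]$ and the normalized restriction of $\mu_1+\dots+\mu_m$, unless this restriction is zero, in which case we simply discard $V_\infty$. We obtain an invariant Borel set $U$, conull for every $\mu_i$, such that $G[U]$ satisfies the assumptions of \S\ref{subsec:greedy}. Color $G[U]$ using Proposition~\ref{prop:core}. On the null set $V\setminus U$, use a Borel proper $k$-coloring if there is one. Otherwise use any proper $k$-coloring, which exists by Brooks's theorem and compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Borel}]
Only the ``if'' direction needs proof. By Proposition~\ref{prop:BC}, it is enough to find a Borel proper $k$-coloring that is $\mu$-equitable for all $\mu\in\Erg(G)$, and we may assume that $\Erg(G)\neq\varnothing$.

Aperiodicity forces $\Delta\geq2$. If $k=2$, then each component has at most one vertex of degree $1$, so these vertices form a null set for every invariant probability measure. Counting edges from both sides then shows that every Borel proper $2$-coloring is equitable.

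Let $k\geq3$. Since $G$ is aperiodic, it has no clique on $k+1$ vertices. Lemma~\ref{lemma:escape}(b) gives an invariant Borel set $U$, conull for all $\mu\in\Erg(G)$, such that $G[U]$ satisfies the assumptions of \S\ref{subsec:greedy}. For each $\mu\in\Erg(G)$, Proposition~\ref{prop:core} with $m=1$ provides a $\mu$-equitable coloring $f_\mu$ of $G[U]$.

We check that $(\mu,x)\mapsto f_\mu(x)$ can be made Borel. The constructions in \S\S\ref{subsec:greedy}--\ref{subsec:switch}, the function $\pi$, and the algebra $\mathcal A$ do not involve $\mu$. The remaining choices are of two kinds. First, we choose $r$, $Z_1,\ldots,Z_\ell$, and $n$. There are countably many options, and the set of $\mu$ for which a given option works is Borel, so we take the first that works in a fixed enumeration. The partition $V_0,V_1,\ldots$ in the proof of Lemma~\ref{lemma:derand} depends only on these data. Second, we apply Lemma~\ref{lemma:split} countably many times, in Steps 1 and 3 and in the proof of Lemma~\ref{lemma:derand}. Each time, the measure is obtained by integrating bounded jointly Borel functions against $\mu$, so it depends on $\mu$ in a Borel way \cite[Theorem 17.25]{Kec}. Hence the version of Lemma~\ref{lemma:split} with parameters applies.

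Now $x\mapsto f_{\mu_x}(x)$ is a Borel coloring of $G[U]$. It is proper because $x\mapsto\mu_x$ is invariant, and it equals $f_\mu$ almost everywhere for each $\mu\in\Erg(G)$. Complete it by using a Borel proper $k$-coloring on $V\setminus U$.
\end{proof}

\section{Linear stability}\label{sec:stable}

\begin{assum}[for \S\S\ref{subsec:heights}--\ref{subsec:descent}]
Fix an aperiodic Borel graph $G$ on $V$ with finite maximum degree $\Delta$, an integer $k\geq\Delta+1$, and an invariant probability measure $\mu$. For a Borel coloring $g$, let $p(g)\in\R^k$ be the vector of the measures of its classes.
\end{assum}

\subsection{Heights and moves}\label{subsec:heights}

A \textbf{move} for a proper coloring $g$ is a proper coloring $g'$ that differs from $g$ on a finite subset of one component. Its \textbf{size} is the number of recolored vertices. Given real \textbf{heights} $w_1,\ldots,w_k$, the \textbf{drop} of the move is $\sum_x(w_{g(x)}-w_{g'(x)})$.

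\begin{lemma}\label{lemma:heights}
Let $g$ be a Borel proper $k$-coloring and let $p=p(g)$. Suppose that $w_\alpha<w_\beta$ implies $p_\alpha<p_\beta$, and that, outside an invariant null set, no move has drop greater than its size. Then
\[
\frac1k\sum_{\alpha}w_\alpha-\min_\alpha w_\alpha\leq15.
\]
\end{lemma}
\begin{proof}
Discard the null set. Write $V_\alpha=g^{-1}(\alpha)$, and let $N(t)$ be the number of colors of height at least $t$. A vertex \emph{misses} a color if neither it nor any of its neighbors has that color. Considering moves of size $1$, we see that a vertex $y\in V_\alpha$ misses no color of height less than $w_\alpha-1$. Since $\Delta<k$,
\begin{equation}\label{eq:high}
\text{each $y\in V_\alpha$ has at most $N(w_\alpha-1)$ neighbors whose colors have height at least $w_\alpha-1$.}
\end{equation}

The two claims below use the same notation. Given a color $\alpha$ and a number $s>w_\alpha$ with $b=N(s)\geq1$, let $X$ be the union of the $b$ classes of height at least $s$. Call $y\in V_\alpha$ \emph{loose} if it misses a color of height less than $s$, and \emph{tight} otherwise. A tight vertex has at most $\Delta-(k-b-1)\leq b$ neighbors in $X$.

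In each claim, every vertex of $X$ will distribute a unit of charge among its neighbors in $V_\alpha$. Tight vertices automatically receive at most $b$. If the same holds for loose vertices, then invariance of $\mu$ gives $\mu(X)\leq bp_\alpha$. This is a contradiction, since each of the $b$ classes in $X$ has measure greater than $p_\alpha$.

\begin{claim}\label{claim:double}
For every color $\alpha$, we have $N(w_\alpha+5)\leq N(w_\alpha-1)/2$.
\end{claim}
\begin{proof}
Suppose not, and take $s=w_\alpha+3$, so that $b\geq N(w_\alpha+5)\geq1$. Every $x\in X$ has a neighbor in $V_\alpha$. Let $x$ split its charge equally among these neighbors, and call $x$ \emph{solo} if it has only one.

Let $y$ be loose and miss a color $\gamma$ with $w_\gamma<s$. If $y$ has a solo neighbor $x$ of color $\beta$, we can recolor $y$ with $\gamma$ and $x$ with $\alpha$. This move has size $2$ and drop $w_\beta-w_\gamma$, so $w_\beta<s+2=w_\alpha+5$. If $y$ had two solo neighbors of color $\beta$, recoloring both would give a move of size $3$ and drop $2w_\beta-w_\alpha-w_\gamma>s-w_\alpha=3$. Hence $y$ has at most $b-N(w_\alpha+5)$ solo neighbors. Its other neighbors send it at most $1/2$ each. By \eqref{eq:high}, $y$ receives at most
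\[
\frac{N(w_\alpha-1)+b-N(w_\alpha+5)}{2}<\frac{b+N(w_\alpha+5)}{2}\leq b,
\]
which gives the contradiction.
\end{proof}

\begin{claim}\label{claim:gap}
If $s$ is the least height greater than $w_\alpha$, then $(s-w_\alpha-1)N(s)\leq N(w_\alpha-1)$.
\end{claim}
\begin{proof}
Suppose not. Then $d=s-w_\alpha-1$ is positive and $N(w_\alpha-1)/d<b$. If $x\in X$ has a tight neighbor, it sends its whole charge to one such neighbor. Otherwise, all $n$ neighbors of $x$ in $V_\alpha$ are loose. They are pairwise nonadjacent, and each misses a color of height at most $w_\alpha$. Recoloring them with these colors and $x$ with $\alpha$ is a move of size $n+1$ and drop at least $d+1$. Thus $n\geq d>0$, and we let $x$ split its charge equally among them. By \eqref{eq:high}, a loose vertex receives at most $N(w_\alpha-1)/d<b$, a contradiction.
\end{proof}

Let $a_0$ be the least height, and let $a_{j+1}$ be the least height that is at least $a_j+6$, for as long as there is one. By Claim~\ref{claim:double}, $N(a_{j+1}-1)\leq N(a_j+5)\leq N(a_j-1)/2$, so $N(a_j-1)\leq2^{-j}k$. The integral of $N$ over $[a_j,a_j+6]$ is therefore at most $6\cdot2^{-j}k$.

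If $a_{j+1}$ does not exist, then $N$ vanishes beyond $a_j+6$. If it does, let $w_\alpha\in[a_j,a_j+6)$ be the height just below $a_{j+1}$. By Claim~\ref{claim:gap}, the integral of $N$ over $[a_j+6,a_{j+1}]$ is at most
\[
(a_{j+1}-w_\alpha)N(a_{j+1})\leq N(w_\alpha-1)+N(a_{j+1})\leq\tfrac32\cdot2^{-j}k.
\]
Altogether, $\sum_\alpha(w_\alpha-a_0)=\int_{a_0}^\infty N(t)\dd t\leq\frac{15}{2}k\sum_{j\geq0}2^{-j}=15k$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:stable}}\label{subsec:descent}

Choose $q\geq2$ with $k^{1/q}<16/15$, and put
\[
c=\frac{k^{1/q}}{16k},\qquad \Phi(p)=\Bigl(\sum_\alpha\max\{p_\alpha-1/k,\,0\}^q\Bigr)^{1/q},\qquad \Phi(g)=\Phi(p(g)).
\]

We first list enough colorings. Fix a countable algebra generating the Borel subsets of $V$. For each map $V\to[k]$ whose classes belong to this algebra, uncolor the ends of all monochromatic edges, and extend the result to a Borel proper coloring. If the original map is within distance $\varepsilon$ of a proper coloring, then the new one is within $(\Delta+1)\varepsilon$ of it. So we get a countable family, independent of $\mu$, that is $\dist_\mu$-dense among the Borel proper colorings. Let $h_0,h_1,\ldots$ list each of its members infinitely often.

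Set $f_0=f$ and
\[
f_{n+1}=\begin{cases}h_n&\text{if }\Phi(h_n)+c\cdot\dist_\mu(f_n,h_n)\leq\Phi(f_n);\\ f_n&\text{otherwise.}\end{cases}
\]
Then $\sum_n\dist_\mu(f_n,f_{n+1})\leq\Phi(f)/c$. By the Borel--Cantelli lemma, $f_n$ converges almost everywhere. Extend the pointwise limit, which is a proper partial coloring, to a Borel proper coloring $g$. Since $\Phi(f)\leq k^{1/q}\max_\alpha(p_\alpha(f)-1/k)$, this $g$ satisfies \eqref{eq:stable}. Moreover,
\begin{equation}\label{eq:Ekeland}
\Phi(h)+c\cdot\dist_\mu(g,h)\geq\Phi(g)\qquad\text{for every Borel proper coloring }h.
\end{equation}
Otherwise, by density, some $h$ from our list violates \eqref{eq:Ekeland}. Then $f_{n+1}=h$ for all large $n$ with $h_n=h$. Hence $g=h$ almost everywhere, and \eqref{eq:Ekeland} holds for $h$ after all.

Suppose that $g$ is not $\mu$-equitable, and let $p=p(g)$. Then $\Phi(p)>0$, so $\Phi$ is differentiable at $p$. Define heights by $w=\nabla\Phi(p)/c$, that is,
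\[
w_\alpha=\frac{u_\alpha^{q-1}}{c},\qquad\text{where }u_\alpha=\frac{\max\{p_\alpha-1/k,\,0\}}{\Phi(p)}\in[0,1].
\]
The height $w_\alpha$ is a nondecreasing function of $p_\alpha$, and the least height is $0$. As $\sum_\alpha u_\alpha^{q-1}\geq\sum_\alpha u_\alpha^q=1$, the average height is at least $1/(ck)>15$. By Lemma~\ref{lemma:heights}, moves whose drop exceeds their size are not confined to an invariant null set.

It follows that there are $r,n\in\N$ and $\delta\in\mathbb Z^k$ with $w\cdot\delta+n<0$ such that, for a positive-measure set of $x$, some move of size $n$ inside $B(x,r)$ changes the color counts by $\delta$. This set has Borel subsets of arbitrarily small positive measure $t$ whose points are at pairwise distances greater than $2r+1$. Performing one such move near each point of the subset gives a Borel proper coloring $h$. By invariance, $p(h)=p+t\delta$ and $\dist_\mu(g,h)=tn$. Thus
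\[
\Phi(h)+c\cdot\dist_\mu(g,h)-\Phi(g)=ct\,(w\cdot\delta+n)+o(t),
\]
which is negative for small $t$. This contradicts \eqref{eq:Ekeland} and proves part (a).

For part (b), we may assume that $\Erg(G)\neq\varnothing$, since otherwise Proposition~\ref{prop:BC} applies directly to $f$. Write $f_n^\mu$ for the sequence above. Each $f_n^\mu$ is one of $f,h_0,\ldots,h_{n-1}$, and the choice depends on $\mu$ in a Borel way. Hence $x\mapsto\lim_nf_n^{\mu_x}(x)$ is a Borel proper partial coloring. Any Borel proper extension of it is $\mu$-equitable and satisfies \eqref{eq:stable} for all $\mu\in\Erg(G)$. Proposition~\ref{prop:BC} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $\T=\R/\mathbb Z$ and fix an irrational $\theta\in(2/5,1/2)$. First, join each $x\in\T$ to $x+\theta$, and let $\mu$ be Lebesgue measure. For small $\varepsilon>0$, cut $\T$ into $\lfloor k/2\rfloor$ arcs of length $1/k+\varepsilon$, as many of length $1/k-\varepsilon$, and one of length $1/k$ if $k$ is odd. The arcs are shorter than $\theta$, so they are the classes of a proper coloring with discrepancy $\varepsilon$. An equitable coloring must recolor measure at least $\varepsilon$ in each long arc. This proves the first assertion.

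For the second, we define colored rooted graphs $F_n^\gamma$ for $n\geq1$ and $\gamma\in[k]$. Start with a properly colored $k$-clique, rooted at its vertex of color $\gamma$. If $n>1$, join each non-root vertex of the clique to the root of its own copy of $F_{n-1}^\gamma$. A proper $k$-coloring that changes the color of the root must use $\gamma$ elsewhere in the clique. If $n>1$, it therefore changes the root of an attached copy. By induction, it changes at least $n$ vertices.

Form $F$ by joining a new vertex $v$ of color $k$ to the roots of $F_n^1,\ldots,F_n^{k-1}$, and let $M=|V(F)|$. Changing the color of $v$ requires changing one of these roots. Let $a,a'$ be two non-root vertices of one copy of some $F_1^\gamma$ in $F$; they have degree $k-1$ and different colors. Let $G$ be the graph on $V(F)\times\T$ that has a copy of $F$ on each $V(F)\times\{x\}$ and an edge from each $(a,x)$ to $(a',x+\theta)$. Then $G$ is aperiodic with maximum degree $k$, the product $\mu$ of the uniform measures is invariant, and the coloring of $F$ induces a Borel proper coloring $f$ of $G$.

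Since $F-v$ is partitioned into $k$-cliques, $\disc_\mu(f)=(1-1/k)/M$. For the same reason, a $\mu$-equitable coloring $g$ must change the color of $(v,x)$ for a set of $x$ of measure $1-1/k$. Hence
\[
\dist_\mu(f,g)\geq\frac{n(1-1/k)}{M}=n\cdot\disc_\mu(f),
\]
and $n$ is arbitrary. \qed

\end{document}
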